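\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\F{\mathbb{F}}
\renewcommand\P{\mathbf{P}}
\newcommand\E{\mathbf{E}}
\newcommand\CA{\mathcal{A}}
\newcommand\CE{\mathcal{E}}
\newcommand\CG{\mathcal{G}}
\newcommand\CI{\mathcal{I}}
\newcommand\CJ{\mathcal{J}}
\newcommand\CL{\mathcal{L}}
\newcommand\CS{\mathcal{S}}
\newcommand\eps{\varepsilon}
\newcommand\la{\lambda}
\newcommand\op{\mathrm{op}}
\newcommand\tr{\operatorname{tr}}
\newcommand\vol{\operatorname{vol}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{condition}{Condition}

\begin{document}

\title{Exponential concentration for the spectrum of non-Hermitian random matrices}
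\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let an $n\times n$ matrix have i.i.d.\ real or complex entries that are sub-Gaussian and have a bounded density. We prove that its empirical eigenvalue distribution deviates from the circular law with probability at most $e^{-cn^2}$. The speed $n^2$ is optimal, and the tail assumption is necessary. Concentration around the mean persists when a deterministic matrix is added.
\end{abstract}

\maketitle

\section{Introduction}

Let $\F$ be $\R$ or $\C$, and consider the random matrix
\begin{equation}\label{eqn:A}
A_n=M+\frac1{\sqrt n}X .
\end{equation}
Here $M\in\F^{n\times n}$ is deterministic, and the entries of $X$ are i.i.d.\ copies of an $\F$-valued random variable $\xi$ with $\E\xi=0$ and $\E|\xi|^2=1$. For a matrix $A$ with eigenvalues $\la_1,\dots,\la_n$ we write $\mu_A=\frac1n\sum_i\delta_{\la_i}$. Let $\mu_\circ$ be the uniform probability measure on the unit disk. After work of Girko \cite{Gi}, Bai \cite{Bai} and many others (see the survey \cite{BC}), Tao and Vu \cite{TV} proved the circular law in the following form.

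\begin{theorem}\label{thm:circ}
If $M=0$, then $\mu_{A_n}\to\mu_\circ$ weakly in probability.
\end{theorem}

For Gaussian $\xi$ the joint density of the eigenvalues is explicit, and $\mu_{A_n}$ obeys a large deviation principle at speed $n^2$, by Petz and Hiai \cite{PH} in the complex case and by Ben Arous and Zeitouni \cite{BZ} in the real case. Chafa\"i, Hardy and Ma\"ida \cite{CHM} obtained a non-asymptotic bound in the Wasserstein distance $W_1$.

\begin{theorem}\label{thm:CHM}
If $M=0$ and $\xi$ is standard complex Gaussian, then there are constants $c,C>0$ such that for $n\ge2$ and $\eps\ge C\sqrt{\log n/n}$,
$$\P\big(W_1(\mu_{A_n},\mu_\circ)\ge\eps\big)\le e^{-c\eps^2n^2}.$$
\end{theorem}

For Hermitian matrices the speed $n^2$ is universal. Guionnet and Zeitouni \cite{GZ} proved it for bounded entries and for entries satisfying a logarithmic Sobolev inequality, using the fact that the spectrum is a Lipschitz function of the matrix. This fact fails for non-normal matrices, where an exponentially small change of one entry can move every eigenvalue by a distance of order one. As far as we know, it has remained open whether the speed $n^2$ holds for non-Hermitian matrices with non-Gaussian i.i.d.\ entries (cf.\ \cite{BC,CHM}).

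The local circular law and its consequences \cite{BYY,GJ,J} reach much finer scales than we do, but with failure probability $O(n^{-D})$ for each fixed $D$. These proofs bound the least singular value of $A_n-z$ for one $z$ at a time. That route stops at speed $n$: already for Gaussian entries and $z=0$, the least singular value is below $e^{-\eps n}$ with probability $e^{-O(\eps n)}$.

In this note we establish the speed $n^2$ for entries with a bounded density. We work under the following assumption, which on the side of $\xi$ covers bounded variables and those satisfying a logarithmic Sobolev inequality. Throughout, $\|\cdot\|$ is the Hilbert--Schmidt norm.

\begin{condition}\label{cond}
For a given constant $C_0$ we have $\E\exp(|\xi|^2/C_0)\le2$ and $\|M\|^2\le C_0n$.
\end{condition}

\begin{theorem}\label{thm:main}
Assume Condition \ref{cond}, and suppose that $\xi$ has a density $f\le C_0$ with respect to Lebesgue measure on $\F$. Then for every $\eps>0$ there are $c>0$ and $n_0$, depending only on $\eps$, $C_0$ and $f$, such that for $n\ge n_0$,
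\begin{equation}\label{eqn:main}
\P\big(W_1(\mu_{A_n},\E\mu_{A_n})\ge\eps\big)\le e^{-cn^2}.
\end{equation}
If moreover $\int|f(x+h)-f(x)|\,dx\le C_0|h|^\alpha$ for some $\alpha\in(0,1]$ and all $h$, then for $\eps\le1/2$ one can take $c=\eps^C$ and $n_0=\eps^{-C}$, with $C=C(C_0,\alpha)$.
\end{theorem}

\begin{cor}\label{cor:main}
Let $\xi$ be as in Theorem \ref{thm:main} and $M=0$. Let $D\subset\C$ be a Borel set whose boundary has zero area. For every $\eps>0$ there is $c>0$ such that for large $n$,
$$\P\big(W_1(\mu_{A_n},\mu_\circ)\ge\eps\big)\le e^{-cn^2}\qquad\text{and}\qquad\P\big(|\mu_{A_n}(D)-\mu_\circ(D)|\ge\eps\big)\le e^{-cn^2}.$$
\end{cor}

In particular, a fixed open subset of the unit disk is free of eigenvalues with probability at most $e^{-cn^2}$. The same bound holds for the probability that a real matrix has $\eps n$ real eigenvalues; for the Gaussian case see \cite{Ed,BZ}. The first bound of the corollary is sharp in two respects, as we check in Section \ref{sec:sharp}. The speed $n^2$ cannot be increased for any $\xi$, and the bound fails for every $\xi$ that is not sub-Gaussian.

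Our power of $\eps$ is far from that of Theorem \ref{thm:CHM}, and we do not obtain \eqref{eqn:main} for discrete laws such as $\pm1$ entries. For such laws we come within a polylogarithmic factor of the speed $n^2$ after adding a polynomially small Gaussian perturbation, of the kind studied in \cite{Sn,GWZ}. Let $G$ be an $n\times n$ matrix of i.i.d.\ standard Gaussians in $\F$, independent of $X$.

\begin{theorem}\label{thm:noise}
Assume only Condition \ref{cond}. Let $n\ge3$, $0<\sigma\le1/n$, $\ell=\log(1/\sigma)$ and $A_n^\sigma=A_n+\sigma G/\sqrt n$. There is $C=C(C_0)$ such that for $0<\eps\le1/2$ and $n\ge(\ell/\eps)^C$,
$$\P\big(W_1(\mu_{A_n^\sigma},\E\mu_{A_n^\sigma})\ge\eps\big)\le\exp\big(-(\eps/\ell)^Cn^2\big).$$
\end{theorem}

Our strategy loosely resembles the one by which Nguyen and Zeitouni \cite{NZ}, following Nazarov and Sodin \cite{NS}, proved exponential concentration for the number of roots of a random trigonometric polynomial. A repulsion estimate shows that an exceptional set of coefficient vectors is rare. Off that set the roots are governed by data that are stable under small Euclidean perturbations, and isoperimetry concentrates those data. Here the stable datum is the regularized logarithmic potential, and the Hoffman--Wielandt inequality plays the part of their large sieve.

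The new difficulty is the exceptional set. In \cite{NZ} a whole neighborhood of it has probability below $1/2$, so a one-point repulsion estimate and isoperimetry suffice. In our setting a tiny perturbation may take a matrix out of the exceptional set, and this argument is not available. We prove instead a repulsion estimate for a positive proportion of the eigenvalues at once (Theorem \ref{thm:repulsion}), by counting invariant subspaces of a matrix with Gaussian noise. Its error term does not depend on the size of the noise, which lets us remove the noise afterwards.

The count of invariant subspaces is a relative of the partial Schur decomposition, used by Edelman \cite{Ed} and, for matrices with a Gaussian component, by Maltsev and Osman \cite{MO}. Comparing product densities to remove a Gaussian component is an idea from \cite{EPRSY}. The passage from logarithmic energy to $W_1$ is as in \cite{CHM}.

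{\bf Notation.} We write $Y\ll Y'$ or $Y=O(Y')$ if $|Y|\le CY'$. Unless stated otherwise, constants and the meaning of ``sufficiently small'' depend only on $C_0$. We put $\beta=1$ if $\F=\R$ and $\beta=2$ if $\F=\C$, so that a standard Gaussian in $\F$ has density $(\beta/2\pi)^{\beta/2}e^{-\beta|x|^2/2}$. The operator norm is $\|\cdot\|_\op$, and $W_1(\mu,\nu)$ is the supremum of $\int\varphi\,d(\mu-\nu)$ over $1$-Lipschitz $\varphi$.

\section{Some supporting lemmas}

Condition \ref{cond} is assumed from now on. Put $K=(3\sqrt{C_0}+2)^2$. By Chernoff's bound,
\begin{equation}\label{eqn:HS}
\P(\|X\|^2>2C_0n^2)\le e^{-n^2},\qquad\P(\|G\|>2n)\le e^{-n^2/2}.
\end{equation}
Outside these two events $\|A_n+\sigma G/\sqrt n\|^2\le Kn$ for $0\le\sigma\le1$, and the same bound holds in expectation. We also recall Schur's inequality $\int|z|^2d\mu_A\le\|A\|^2/n$.

For $\eta>0$ and a matrix $A$, define the regularized potential
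$$u_{A,\eta}(z)=\frac1{2n}\log\det\big((A-z)^*(A-z)+\eta^2\big)=\frac1n\sum_{i=1}^nh_\eta\big(s_i(A-z)\big),$$
where $h_\eta(s)=\frac12\log(s^2+\eta^2)$ and the $s_i$ are the singular values in decreasing order. It is increasing in $\eta$ and convex in $\log\eta$, and
\begin{equation}\label{eqn:dominate}
\int\log|z-w|\,d\mu_A(w)\le u_{A,\eta}(z).
\end{equation}

\begin{lemma}\label{lemma:stable}
For all $n\times n$ matrices $A,B$ and all $z\neq0$,
$$\|u_{A,\eta}-u_{B,\eta}\|_\infty\le\frac{\|A-B\|}{2\eta\sqrt n},\qquad|u_{A,\eta}(z)-h_\eta(|z|)|\le\frac{2\|A\|}{\sqrt{n\eta|z|}} .$$
In particular, $u_{A,\eta}$ is $1/(2\eta)$-Lipschitz in $z$.
\end{lemma}

\begin{proof}
The Hoffman--Wielandt inequality for singular values states that $\sum_i|s_i(A)-s_i(B)|^2\le\|A-B\|^2$. The first bound follows from this, Cauchy--Schwarz and $0\le h_\eta'\le1/(2\eta)$. Since $h'_\eta(s)\le(s\eta)^{-1/2}$, we also have $|h_\eta(s)-h_\eta(r)|\le2|s-r|/\sqrt{r\eta}$. Taking $r=|z|$ and comparing $A-z$ with $-z$ gives the second bound.
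\end{proof}

Write $\bar u_\eta=\E u_{A_n,\eta}$. The next lemma is a standard estimate of Wegner type.

\begin{lemma}\label{lemma:wegner}
For $0<\eta<\eta'$ and every $z$ we have $\bar u_{\eta'}(z)-\bar u_\eta(z)\le3\eta'+O(1/(n\eta))$. Consequently $\bar u_\eta\ge-4$ if $\eta<1$ and $n\eta$ is sufficiently large.
\end{lemma}

\begin{proof}
Let $B=A_n-z$, with rows $R_i$, and let $B_i$ be $B$ without its $i$-th row. By the Schur complement formula,
$$q:=\eta\,\partial_\eta u_{A_n,\eta}(z)=\frac{\eta^2}n\tr(BB^*+\eta^2)^{-1}=\frac1n\sum_i\frac{\eta^2}{\eta^2+Y_i},$$
where $Y_i=R_iT_iR_i^*$ and $T_i=\eta^2(B_i^*B_i+\eta^2)^{-1}$. We have $0\le T_i\le I$, and $\tr T_i\ge nq$ because $B_i^*B_i\le B^*B$.

Let $b_i=\E R_i$. Given $B_i$, the mean of $Y_i$ is $m_i=b_iT_ib_i^*+\frac1n\tr T_i\ge q$, and its variance is $O(\|b_iT_i\|^2/n+\tr T_i^2/n^2)=O(m_i/n)$. By Chebyshev's inequality, $\P(Y_i\le\eta/2,\ m_i\ge\eta)\ll1/(n\eta)$. Therefore
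$$\E q\le\eta+\E q1_{q\ge\eta}\le3\eta+O(1/(n\eta)).$$
Divide by $\eta$ and integrate. For the last claim take $\eta'=1$ and note that $\bar u_1\ge0$.
\end{proof}

Our isoperimetric input extends the one used for bounded variables in \cite[Section 2]{NZ} to sub-Gaussian variables.

\begin{theorem}\label{thm:iso}
Let $t>0$ be sufficiently small and $N\ge t^{-6}$. Let $\mathbf x\in\F^N$ have i.i.d.\ coordinates distributed as $\xi$. If $\CA$ is closed and $\P(\mathbf x\in\CA)\ge1/2$, then
$$\P\big(\operatorname{dist}(\mathbf x,\CA)>t\sqrt N\big)\le e^{-t^5N}.$$
\end{theorem}

The proof is in Appendix \ref{sec:app}. We deduce a uniform version of the concentration bound of \cite{GZ}.

\begin{cor}\label{cor:stable}
Let $\theta,\eta\in(0,1)$. If $t=\theta\eta$ is sufficiently small and $n\ge t^{-4}$, then
$$\P\big(\|u_{A_n,\eta}-\bar u_\eta\|_\infty>\theta\big)\le e^{-t^6n^2}.$$
\end{cor}

\begin{proof}
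Fix $z$. By Lemma \ref{lemma:stable}, $F(X)=u_{A_n,\eta}(z)$ is $1/(2\eta n)$-Lipschitz. Let $m$ be its median. Theorem \ref{thm:iso}, applied to $\{F\le m\}$ and $\{F\ge m\}$ with $N=n^2$ and $t/4$ in place of $t$, gives
$$\P(|F-m|>\theta/8)\le p_0:=2e^{-(t/4)^5n^2}.$$
With $X'$ an independent copy of $X$, we have $\E|F-m|^2\le2\E|F(X)-F(X')|^2\le\eta^{-2}$. Hence $|\E F-m|\le\theta/8+\sqrt{p_0}/\eta\le\theta/4$, and so $\P(|F-\E F|>\theta/2)\le p_0$.

Apply this at the $O(t^{-6})$ points of a $t/2$-net of the disk $|z|\le16Kt^{-2}$. As $u_{A_n,\eta}-\bar u_\eta$ is $1/\eta$-Lipschitz, it is then at most $\theta$ in absolute value on the whole disk. Outside the disk, if $\|A_n\|^2\le Kn$, both $u_{A_n,\eta}(z)$ and $\bar u_\eta(z)$ are within $\theta/2$ of $h_\eta(|z|)$ by Lemma \ref{lemma:stable}. The total failure probability is $O(t^{-6}p_0)+e^{-n^2}\le e^{-t^6n^2}$.
\end{proof}

The density of $\xi$ enters only through the following lemma, also proved in Appendix \ref{sec:app}. Let $f_\sigma$ be the density of $\xi+\sigma g$, with $g$ an independent standard Gaussian in $\F$. Put $\omega(\sigma)=\int|f-f_\sigma|$, and recall that $\omega(\sigma)\to0$ as $\sigma\to0$.

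\begin{lemma}\label{lemma:density}
If $f\le C_0$ and $0<\sigma\le1$, then $\int f\,(f/f_\sigma)^{1/6}\le1+O(\omega(\sigma)^{1/2})$.
\end{lemma}

\section{Repulsion estimate}\label{sec:repulsion}

In this section $B\in\F^{n\times n}$ is an arbitrary deterministic matrix, $\sigma>0$ is arbitrary, and
$$A=B+\sigma G/\sqrt n .$$
Almost surely the eigenvalues $\la_i$ of $A$ are distinct. Write $i\sim j$ if $i=j$, or if $\F=\R$ and $\la_j=\bar\la_i$. Call $I\subset\{1,\dots,n\}$ \emph{admissible} if it is a union of classes of $\sim$. Admissible sets of size $k$ correspond to the $k$-dimensional $A$-invariant subspaces of $\F^n$. Given $\delta>0$, put
$$T(I)=n\sum_{i\in I}u_{B,\delta\sigma}(\la_i)-\sum_{i\in I,\,j\notin I}\log|\la_i-\la_j| .$$
Thus $T(I)$ is large when the eigenvalues in $I$ are closer to the others than the potential of $B$ predicts.

\begin{theorem}\label{thm:repulsion}
There is $C_1\geq1$, depending only on $K$, such that for all $B,\sigma,\delta$ and $1\le k\le n$,
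$$\E\Big(1_{\|A\|^2\le Kn}\sum_{\substack{I\text{ admissible}\\|I|=k}}e^{\beta T(I)}\Big)\le e^{\beta\kappa(k)},\qquad\kappa(k):=\delta^2nk+2k^2\log\frac{C_1n}k .$$
\end{theorem}

\begin{proof}
Put $\eta=\delta\sigma$ and $\rho=\sqrt{Kn}$. For $W\in\F^{k\times k}$ with eigenvalues $z_1,\dots,z_k$, define
$$w(W)=\prod_{j=1}^k\det\big((B-z_j)^*(B-z_j)+\eta^2\big)^{\beta/2}.$$
If $Q\in\F^{n\times k}$ has orthonormal columns, then $AQ-BQ$ has density
$$\phi(Y)=\Big(\frac{\beta n}{2\pi\sigma^2}\Big)^{\beta nk/2}\exp\Big(-\frac{\beta n\|Y\|^2}{2\sigma^2}\Big).$$
For $Z\in\F^{(n-k)\times k}$ let $V_Z=\binom{I_k}{Z}$. Write its polar decomposition as $V_Z=Q_ZP_Z$, with $P_Z=(V_Z^*V_Z)^{1/2}$, and put $dm(Z)=(\det P_Z)^{-\beta n}dZ$.

{\bf Counting invariant subspaces.} We first show that the expectation in the theorem is at most
$$\CI:=\int dm(Z)\int_{\|W\|\le\rho}w(W)\,\phi(Q_ZW-BQ_Z)\,dW .$$
Almost surely every invariant $k$-dimensional subspace is the column span of some $V_Z$. Indeed, a matrix with distinct eigenvalues has finitely many such subspaces, and a random rotation almost surely brings them all to this form. Since conjugation by a rotation preserves Lebesgue measure, the matrices that fail form a null set. So the admissible sets of size $k$ correspond to the solutions $(Z,W)$ of $AV_Z=V_ZW$.

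Split $A=(A'\ A'')$ into its first $k$ and last $n-k$ columns. The equation reads
$$A'=\Phi(Z,W):=V_ZW-A''Z,$$
and for fixed $A''$ the map $\Phi$ acts between spaces of the same dimension $nk$ over $\F$. Let $A_{12}$ and $A_{22}$ be the upper and lower blocks of $A''$. Multiplying the differential of $\Phi$ on the left by the unimodular matrix $L=\left(\begin{smallmatrix}I&0\\-Z&I\end{smallmatrix}\right)$ gives
$$(\dot Z,\dot W)\longmapsto\binom{\dot W-A_{12}\dot Z}{\dot ZW-(A_{22}-ZA_{12})\dot Z}.$$
At a solution, $LAL^{-1}$ is block upper triangular with diagonal blocks $W$ and $A_{22}-ZA_{12}$. Their eigenvalues are $(\la_i)_{i\in I}$ and $(\la_j)_{j\notin I}$. The real Jacobian of $\Phi$ at the solution is therefore
$$J=\prod_{i\in I,\,j\notin I}|\la_i-\la_j|^\beta,\qquad\text{so that}\qquad e^{\beta T(I)}=w(W)/J .$$
Moreover $W_0:=P_ZWP_Z^{-1}$ equals $Q_Z^*AQ_Z$, so $\|W_0\|\le\rho$ when $\|A\|^2\le Kn$.

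Let $p(A',A'')$ be the density of $A$. By the area formula for $\Phi$, the expectation is at most
$$\iint w(W)1_{\|W_0\|\le\rho}\Big(\int p(V_ZW-A''Z,A'')\,dA''\Big)dZ\,dW .$$
The inner integral is the density of $AV_Z=(AQ_Z)P_Z$ at the point $V_ZW=Q_ZW_0P_Z$. It equals $(\det P_Z)^{-\beta n}\phi(Q_ZW_0-BQ_Z)$. Conjugation preserves both $w$ and Lebesgue measure on $\F^{k\times k}$, so substituting $W_0$ for $W$ gives $\CI$.

{\bf A Gaussian integral.} Next we bound the unconstrained integral
$$\CJ:=\int_{\|W\|\le2\rho}w(W)\int_{\F^{n\times k}}\phi(VW-BV)\,e^{-\beta n\delta^2\|V\|^2/2}\,dV\,dW .$$
Fix $W$ and let $\CL V=BV-VW$. The inner integral equals $\det(\CL^*\CL+\eta^2)^{-\beta/2}$. This determinant is unchanged by complexification, so for both fields
$$\det(\CL^*\CL+\eta^2)^{-1}=\pi^{-nk}\int_{\C^{n\times k}}\exp\big(-\|BV-VW\|^2-\eta^2\|V\|^2\big)\,dV .$$
After a unitary change of variable $V\mapsto VU$ we may assume that $W$ is upper triangular. The $j$-th column of $BV-VW$ is then $(B-z_j)v_j-y_j$, where $v_j$ is the $j$-th column of $V$ and $y_j$ depends only on $v_1,\dots,v_{j-1}$. Completing the square shows that for every $y$,
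$$\pi^{-n}\int_{\C^n}\exp\big(-\|(B-z_j)v-y\|^2-\eta^2\|v\|^2\big)\,dv\le\det\big((B-z_j)^*(B-z_j)+\eta^2\big)^{-1}.$$
Integrating over $v_k,\dots,v_1$ in this order, we find that the inner integral in $\CJ$ is at most $1/w(W)$. Hence
\begin{equation}\label{eqn:Jupper}
\CJ\le\vol\{W\in\F^{k\times k}:\|W\|\le2\rho\}\le(C\rho/k)^{\beta k^2}.
\end{equation}

{\bf Comparison.} Almost every $V\in\F^{n\times k}$ is uniquely of the form $V_ZH$ with $H\in\F^{k\times k}$ invertible, and $dV=|\det H|^{\beta(n-k)}dH\,dZ$. With $S=P_ZH$ this becomes
$$V=Q_ZS,\qquad dV=|\det S|^{\beta(n-k)}\,dS\,dm(Z).$$
Put $a=k/(2n)$, and restrict the integral $\CJ$ to $S$ in
$$\CS=\{S:\|S-(1-a/2)I_k\|_\op\le a/2\}.$$
The singular values of such an $S$ lie in $[1-a,1]\subset[1/2,1]$. Substitute $W=S^{-1}W_0S$. Then $VW-BV=(Q_ZW_0-BQ_Z)S$, and we have
$$\phi(YS)\ge\phi(Y),\qquad\|V\|^2\le k,\qquad\|W\|\le2\|W_0\|,\qquad|\det S|^{n-k}\ge e^{-k^2}.$$
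It follows that
\begin{equation}\label{eqn:Jlower}
\CJ\ge e^{-\beta\delta^2nk/2}\,e^{-\beta k^2}\vol(\CS)\,\CI .
\end{equation}
A standard Gaussian $k\times k$ matrix has density at most $1$, and has operator norm at most $C\sqrt k$ with probability at least $1/2$. So the operator norm ball of radius $C\sqrt k$ has volume at least $1/2$, and by scaling $\vol(\CS)\ge(ca/\sqrt k)^{\beta k^2}$. Together with \eqref{eqn:Jupper} and \eqref{eqn:Jlower} this gives
$$\CI\le e^{\beta\delta^2nk/2}\big(C\sqrt K(n/k)^{3/2}\big)^{\beta k^2}\le e^{\beta\kappa(k)}.\qedhere$$
\end{proof}

We use the theorem through the discrete logarithmic energy
$$\Sigma(A)=\frac1{n^2}\sum_{i\not\sim j}\log|\la_i-\la_j|,$$
where the sum is over ordered pairs. We set $\Sigma(A)=-\infty$ if $A$ has a multiple eigenvalue.

\begin{cor}\label{cor:repulsion}
Let $\delta$ be sufficiently small and $n\ge\delta^{-4}$. Then for all $B$ and $\sigma$,
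$$\P\Big(\|A\|^2\le Kn\ \text{ and }\ (1-\delta^2)\Sigma(A)\le\int u_{B,\delta\sigma}\,d\mu_A-\delta\Big)\le e^{-\delta^3n^2/4}.$$
\end{cor}

\begin{proof}
Fix a matrix $A$ with distinct eigenvalues in this event. Form a random admissible set $I$ by including each class of $\sim$ independently with probability $p=\delta^2$. Then
$$\E_IT(I)=pn^2\Big(\int u_{B,\delta\sigma}\,d\mu_A-(1-p)\Sigma(A)\Big)\ge\delta^3n^2 .$$
The size $k=|I|$ satisfies $\E_Ik=pn$ and $\E_Ik^2\le p^2n^2+2pn\le2p^2n^2$. Put $\kappa(0)=0$. Using $\log(n/k)\le\log(1/p)+pn/k$, we get
$$\E_I\kappa(k)\ll\delta^4n^2\log(1/\delta),$$
and so $\E_I\kappa(k)\le\delta^3n^2/2$. Hence some admissible $I$, necessarily nonempty, has $T(I)-\kappa(|I|)\ge\delta^3n^2/2$. By Theorem \ref{thm:repulsion}, Markov's inequality and a union bound over $k$, this has probability at most $ne^{-\delta^3n^2/2}\le e^{-\delta^3n^2/4}$.
\end{proof}

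\section{Exceptional matrices are rare}\label{sec:exceptional}

The event in Corollary \ref{cor:repulsion} refers to the unperturbed matrix $B$. We now replace it by a property of $A$ alone, and then remove the noise. Given $\delta$ and $\sigma$, define three scales
\begin{equation}\label{eqn:scales}
\eta_0=\delta\sigma,\qquad\eta_1=\sigma/\delta,\qquad\eta_2=\sigma/\delta^3,
\end{equation}
so that $\eta_1^2=\eta_0\eta_2$. Call $A\in\F^{n\times n}$ \emph{exceptional} if $\|A\|^2\le Kn$ and
$$(1-\delta^2)\Sigma(A)\le\int\big(2u_{A,\eta_1}-u_{A,\eta_2}\big)\,d\mu_A-4\delta .$$
Let $\CE=\CE(\delta,\sigma)$ be the set of exceptional matrices.

\begin{theorem}\label{thm:exceptional}
Suppose that $\xi$ has a density $f\le C_0$. Let $\delta$ be sufficiently small, let $n\ge\delta^{-4}$, and let $\sigma\in(0,1]$ satisfy $\omega(\sigma)\le\delta^7$. Then
$$\P(A_n\in\CE)\le e^{-\delta^4n^2}.$$
\end{theorem}

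\begin{proof}
Let $B$ be deterministic and $A=B+\sigma G/\sqrt n$. If $\|G\|\le2n$, Lemma \ref{lemma:stable} gives $\|u_{A,\eta}-u_{B,\eta}\|_\infty\le\sigma/\eta$, which is at most $\delta$ for $\eta=\eta_1,\eta_2$. By convexity in $\log\eta$,
$$u_{B,\eta_0}\ge2u_{B,\eta_1}-u_{B,\eta_2}\ge2u_{A,\eta_1}-u_{A,\eta_2}-3\delta .$$
So if $A$ is also exceptional, the event of Corollary \ref{cor:repulsion} occurs. Taking $B=A_n$, conditioning on $X$ and using \eqref{eqn:HS}, we obtain
$$\P\Big(M+\frac{X+\sigma G}{\sqrt n}\in\CE\Big)\le2e^{-\delta^3n^2/4}.$$
The entries of $X+\sigma G$ are i.i.d.\ with density $f_\sigma$. The law of $X$ has density $\prod_{i,j}(f/f_\sigma)(x_{ij})$ with respect to the law of $X+\sigma G$. H\"older's inequality with exponents $7$ and $7/6$, followed by Lemma \ref{lemma:density}, yields
$$\P(A_n\in\CE)\le\big(2e^{-\delta^3n^2/4}\big)^{1/7}\Big(\int f\,(f/f_\sigma)^{1/6}\Big)^{6n^2/7}\le2\exp\Big(-\frac{\delta^3n^2}{28}+O(\delta^{7/2}n^2)\Big).$$
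This is at most $e^{-\delta^4n^2}$.
\end{proof}

\section{Eigenvalues of regular matrices}\label{sec:regular}

Here we show that, once the energy $\Sigma$ is not too small, the regularized potential determines the spectrum. Let $\delta\le1/30$ and $\eta\in(0,1)$, let $n\ge\max\{\delta^{-2},(\delta\eta)^{-1}\}$, and let $v:\C\to[-4,\infty)$ be continuous. Call a matrix $A$ \emph{regular}, with respect to $(\delta,\eta,v)$, if
\begin{equation}\label{eqn:regular}
\|A\|^2\le Kn,\qquad u_{A,\eta}\le v+2\delta\ \text{ on }\C,\qquad(1-\delta^2)\Sigma(A)\ge\int v\,d\mu_A-30\delta .
\end{equation}

\begin{lemma}\label{lemma:regular}
If $A$ and $\tilde A$ are regular, then $W_1(\mu_A,\mu_{\tilde A})\ll\delta^{1/4}$.
\end{lemma}

\begin{proof}
Let $\nu$ and $\tilde\nu$ be the convolutions of $\mu_A$ and $\mu_{\tilde A}$ with the uniform measure on the circle $|z|=1/n$. Write $\langle\nu,\tilde\nu\rangle=\iint\log|z-w|\,d\nu(z)\,d\tilde\nu(w)$.

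The uniform measure on the circle $|z-\la|=1/n$ has potential $\max\{\log|z-\la|,-\log n\}$, which is subharmonic. Hence the circles around $\la_i$ and $\la_j$ contribute at least $n^{-2}\max\{\log|\la_i-\la_j|,-\log n\}$ to $\langle\nu,\nu\rangle$. There are at most $2n$ pairs with $i\sim j$, so
$$\langle\nu,\nu\rangle\ge\Sigma(A)-\frac{2\log n}n\ge\int v\,d\mu_A-O(\delta).$$
In the last step we used $v\ge-4$ to remove the factor $1-\delta^2$ in \eqref{eqn:regular}. On the other hand, \eqref{eqn:dominate} and the Lipschitz bound of Lemma \ref{lemma:stable} give
$$\langle\nu,\tilde\nu\rangle\le\int u_{\tilde A,\eta}\,d\mu_A+\frac1{n\eta}\le\int v\,d\mu_A+3\delta .$$
Thus $\langle\nu,\tilde\nu\rangle-\langle\nu,\nu\rangle\le C\delta$. Adding the same inequality with $A$ and $\tilde A$ exchanged, we get
$$-\langle\nu-\tilde\nu,\nu-\tilde\nu\rangle\le C\delta .$$
Let $U$ be the logarithmic potential of $\nu-\tilde\nu$. This measure has compact support, total mass zero and finite energy, so the left side equals $\frac1{2\pi}\int|\nabla U|^2$. For a compactly supported Lipschitz function $\psi$ we therefore have
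$$\Big|\int\psi\,d(\nu-\tilde\nu)\Big|=\frac1{2\pi}\Big|\int\nabla\psi\cdot\nabla U\Big|\ll\sqrt\delta\,\|\nabla\psi\|_{L^2}.$$

Now let $\varphi$ be $1$-Lipschitz with $\varphi(0)=0$, and let $R=\delta^{-1/4}$. Take $\psi=\chi\varphi$, where $0\le\chi\le1$ is $1/R$-Lipschitz, equals $1$ on $|z|\le R$ and vanishes on $|z|\ge2R$. Then $\psi$ is $3$-Lipschitz and $\|\nabla\psi\|_{L^2}\ll R$. Schur's inequality gives $\int|\varphi-\psi|\,d\mu_A\le K/R$, and likewise for $\tilde A$. Altogether
$$\Big|\int\varphi\,d(\mu_A-\mu_{\tilde A})\Big|\ll\frac1R+\frac1n+R\sqrt\delta\ll\delta^{1/4}.\qedhere$$
\end{proof}

\begin{cor}\label{cor:regular}
Let $A$ be a random matrix with $\E\|A\|^2\le Kn$ that is regular with probability at least $1-\delta^2$. Then $W_1(\mu_A,\E\mu_A)\le C_2\delta^{1/4}$ whenever $A$ is regular, where $C_2$ depends only on $C_0$.
\end{cor}

\begin{proof}
Fix a regular $A$, and let $\tilde A$ be an independent copy of the random matrix. Then $W_1(\mu_A,\E\mu_{\tilde A})\le\E W_1(\mu_A,\mu_{\tilde A})$. When $\tilde A$ is regular we apply Lemma \ref{lemma:regular}. Otherwise we use $W_1(\mu_A,\mu_{\tilde A})\le(\|A\|+\|\tilde A\|)/\sqrt n$, and by Cauchy--Schwarz this case contributes $O(\delta)$.
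\end{proof}

\section{Proof of the main results}

We may assume $\eps\le1/2$. Throughout this section $\delta=c_0\eps^4$, with $c_0$ so small that $C_2\delta^{1/4}<\eps$ and all the smallness requirements above are met. By Corollary \ref{cor:regular}, it remains to bound the probability that the matrix is not regular.

\subsection{Entries with a density}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $\sigma\le\delta^4$ with $\omega(\sigma)\le\delta^7$, and let $n\ge\sigma^{-4}$. With the scales \eqref{eqn:scales} we have $\eta_2\le\delta$. We test regularity with $\eta=\eta_1$ and $v=\bar u_{\eta_1}$. By Lemma \ref{lemma:wegner}, $v\ge-4$ and $\bar u_{\eta_2}\le v+4\delta$.

Consider the event that
$$\|A_n\|^2\le Kn,\qquad A_n\notin\CE,\qquad\|u_{A_n,\eta_j}-\bar u_{\eta_j}\|_\infty\le\delta\quad(j=1,2).$$
Since $\delta\eta_j\ge\sigma$, it follows from \eqref{eqn:HS}, Theorem \ref{thm:exceptional} and Corollary \ref{cor:stable} that this event fails with probability at most
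$$e^{-n^2}+e^{-\delta^4n^2}+2e^{-\sigma^6n^2}\le e^{-\sigma^7n^2}\le\delta^2 .$$
On the event we have $u_{A_n,\eta_1}\le v+\delta$ and $2u_{A_n,\eta_1}-u_{A_n,\eta_2}\ge v-7\delta$. As $A_n$ is not exceptional,
$$(1-\delta^2)\Sigma(A_n)\ge\int v\,d\mu_{A_n}-11\delta .$$
So $A_n$ is regular, and Corollary \ref{cor:regular} gives \eqref{eqn:main} with $c=\sigma^7$ and $n_0=\sigma^{-4}$.

Under the additional assumption on $f$ we have $\omega(\sigma)\ll\sigma^\alpha$. We may then take $\sigma=\delta^{8/\alpha}$, which gives the stated dependence on $\eps$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
By Theorem \ref{thm:circ}, $\E\mu_{A_n}\to\mu_\circ$ weakly. The second moments are bounded, so the convergence also holds in $W_1$, and the first bound follows from Theorem \ref{thm:main}. Since $\mu_\circ(\partial D)=0$, the map $\mu\mapsto\mu(D)$ is $W_1$-continuous at $\mu_\circ$. This gives the second bound.
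\end{proof}

\subsection{General entries with a small perturbation}

\begin{proof}[Proof of Theorem \ref{thm:noise}]
Put $\eta=\delta/\ell$ and $v=\bar u_\eta$. If $C$ is large enough, the hypothesis on $n$ implies $n\ge\eta^{-8}$. In particular $\sigma^2\le\delta\sigma\le\eta$ and $\sigma/\eta\le\delta$. Lemma \ref{lemma:wegner} gives $v\ge-4$ and $\bar u_{2\eta}\le v+7\eta$.

Apply \eqref{eqn:HS}, Corollary \ref{cor:stable} with $\theta=\eta$ at the scales $\eta$ and $2\eta$, and Corollary \ref{cor:repulsion} conditionally on $B=A_n$. Outside an event of probability at most
$$2e^{-n^2/2}+2e^{-\eta^{12}n^2}+e^{-\delta^3n^2/4}\le e^{-\eta^{13}n^2}\le\delta^2,$$
we then have $\|A_n^\sigma\|^2\le Kn$, $\|G\|\le2n$, and
$$\|u_{A_n,\eta}-v\|_\infty\le\eta,\qquad u_{A_n,2\eta}-u_{A_n,\eta}\le9\eta,\qquad(1-\delta^2)\Sigma(A_n^\sigma)\ge\int u_{A_n,\delta\sigma}\,d\mu_{A_n^\sigma}-\delta .$$
By Lemma \ref{lemma:stable}, $u_{A_n^\sigma,\eta}\le u_{A_n,\eta}+\sigma/\eta\le v+2\delta$. Since $\log(\eta/(\delta\sigma))\le2\ell\le3\ell\log2$, convexity in $\log\eta$ gives
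$$u_{A_n,\delta\sigma}\ge u_{A_n,\eta}-3\ell\,\big(u_{A_n,2\eta}-u_{A_n,\eta}\big)\ge v-28\delta .$$
Hence $A_n^\sigma$ is regular, and Corollary \ref{cor:regular} completes the proof.
\end{proof}

\subsection{Sharpness}\label{sec:sharp}

Let $M=0$, and let $\xi$ be any variable with mean zero and variance one. Take $x_0$ in the support of $\xi$, and put $p=\P(|\xi-x_0|\le1/10)>0$. With probability $p^{n^2}$ all entries of $X$ are within $1/10$ of $x_0$. On this event Weyl's inequality gives
$$\sum_i|\la_i|\le\sum_is_i(A_n)\le|x_0|\sqrt n+n/10 .$$
Since $\int|z|\,d\mu_\circ=2/3$, we get $\P(W_1(\mu_{A_n},\mu_\circ)\ge1/2)\ge p^{n^2}$ for large $n$. So the speed cannot exceed $n^2$.

Now suppose that $\xi$ is not sub-Gaussian. Then for one of the variables $\pm\Re\xi$, $\pm\Im\xi$, say $\Re\xi$, there is a sequence $x\to\infty$ along which $\P(\Re\xi\ge x)=e^{-o(x^2)}$. Take $n=\lfloor x^2\rfloor$. With probability $e^{-o(n^2)}$ all diagonal entries of $X$ have real part at least $\sqrt n$. In that case $\int\Re z\,d\mu_{A_n}=\frac1n\Re\tr A_n\ge1$, and so $W_1(\mu_{A_n},\mu_\circ)\ge1$. Thus the first bound of Corollary \ref{cor:main} fails for this $\xi$.

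\appendix

\section{Concentration and smoothing results}\label{sec:app}

\begin{proof}[Proof of Theorem \ref{thm:iso}]
Put $L=t^{-1/8}$ and $a=1/(2C_0)$, and let
$$\CG=\Big\{\mathbf y\in\F^N:\sum_i|y_i|^21_{|y_i|>L}\le t^2N/8\Big\}.$$
For small $t$ we have $\E\exp(a|\xi|^21_{|\xi|>L})\le1+2e^{-aL^2}\le e^{at^2/16}$. Hence $\P(\mathbf x\notin\CG)\le e^{-at^2N/16}\le1/4$, and $\P(\mathbf x\in\CA\cap\CG)\ge1/4$.

Let $H$ be the Hamming distance from $\mathbf x$ to $\CA\cap\CG$. McDiarmid's inequality \cite{McD} bounds each of $\P(H-\E H\ge s)$ and $\P(H-\E H\le-s)$ by $e^{-2s^2/N}$. Considering the cases $m\le\E H$ and $m>\E H$ separately, we obtain
$$\P(H=0)\,\P(H\ge m)\le e^{-m^2/N}\qquad\text{for every }m>0 .$$
Take $m=t^2N/(8L^2)$. If $\mathbf x\in\CG$ differs from some $\mathbf y\in\CA\cap\CG$ in fewer than $m$ coordinates, then $\|\mathbf x-\mathbf y\|^2\le4(mL^2+t^2N/8)=t^2N$. The probability in the theorem is therefore at most
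$$4e^{-t^{9/2}N/64}+e^{-at^2N/16}\le e^{-t^5N}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma:density}]
Partition $\F=\R^\beta$ into cubes of side $\sigma$, and let $h$ be the function equal on each cube to the average of $f$ over it. The Gaussian kernel is $\gg\sigma^{-\beta}$ at distances up to $2\sigma$, so $f_\sigma\gg h$. Since $f\le C_0$, H\"older's inequality gives
$$\int f\,(f/f_\sigma)^{1/3}\ll\int_{h>0}fh^{-1/3}=\int h^{2/3}\le\Big(\int(1+|x|^2)h\Big)^{2/3}\Big(\int(1+|x|^2)^{-2}\Big)^{1/3}\ll1 .$$
For $y>0$ we have $y^{1/6}-1\le y^{1/6}(1-1/y)_+$. By Cauchy--Schwarz,
$$\int f\,(f/f_\sigma)^{1/6}-1\le\Big(\int f\,(f/f_\sigma)^{1/3}\Big)^{1/2}\Big(\int_{f>0}f\,(1-f_\sigma/f)_+^2\Big)^{1/2}\ll\Big(\int(f-f_\sigma)_+\Big)^{1/2},$$
and the last integral is at most $\omega(\sigma)$.
\end{proof}

\end{document}
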